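\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\one}{\mathbf 1}

\title{Exact near critical fluctuations in the frozen Erd\H{o}s--R\'enyi graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the frozen Erd\H{o}s--R\'enyi graph, components with a cycle cannot merge, and they absorb trees at a rate reduced by a factor $p$. Viau proved that the scaling limit $X_p$ of the frozen mass satisfies $X_p(t)-(1+p)t\to0$ when $p>0$, and that $X_0(t)-t$ has a limit law, which was left unidentified. We determine the fluctuations in both cases. For $p>0$ we give an almost sure Gaussian approximation, and hence the exact rate of convergence. For $p=0$ the limit is the midpoint of a $3/2$-stable bridge. We then prove that these laws govern the finite graph in the whole barely supercritical regime, uniformly in $p$, and we find the explicit family of laws that arises between the two cases.
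\end{abstract}

\section{Introduction}

The \emph{frozen Erd\H{o}s--R\'enyi graph} of Contat and Curien \cite{CC} is a version of the random graph process in which no component may contain more than one cycle. In the classical process with $n$ vertices and $\frac n2(1+\epsilon)$ edges, the largest components have order $n^{2/3}$ while $\epsilon n^{1/3}$ is bounded, and their scaling limit is the multiplicative coalescent \cite{Aldous}. In the \emph{barely supercritical regime}, where $\epsilon\to0$ and $\epsilon n^{1/3}\to\infty$, one component has about $2\epsilon n$ vertices. Its fluctuations are Gaussian with variance $2n/\epsilon$ \cite{PW,BR}; see \cite{CLL} for a functional version. We give the corresponding description of the frozen graph, where the answer is not always Gaussian.

Other ways of holding back the giant component include forest fires \cite{RT} and mean field frozen percolation, which both display self-organized criticality. For the latter model, R\'ath, Sz\H{o}ke and Yeo \cite{RSY} recently obtained Ornstein--Uhlenbeck fluctuations in a slightly subcritical regime, and conjectured a stationary limit with jumps in the critical one. Both kinds of behaviour occur below.

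Here is the model. Fix $p\in[0,1]$ and start from $n$ isolated vertices. At each step an edge is proposed, with independent uniform endpoints. A vertex is \emph{frozen} if its component contains a cycle. The proposed edge is
\begin{itemize}
\item kept if neither endpoint is frozen;
\item kept with probability $p$ if exactly one endpoint is frozen;
\item discarded if both are frozen.
\end{itemize}
Let $G_p(n,m)$ be the number of frozen vertices after $m$ steps. In the critical window, $n^{-2/3}G_p(n,\lfloor \frac n2+\frac t2n^{2/3}\rfloor)$ converges in law to $X_p(t)$, where $X_p$ is a pure jump Markov process with kernel
\begin{equation}\label{kernel}
\mathbf n_p(t,x,dy)=\Big(px+\frac y2\Big)\frac{p_1(t-x-y)}{p_1(t-x)}\,\nu(dy),\qquad \nu(dy)=\frac{\one_{y>0}\,dy}{\sqrt{2\pi y^3}}.
\end{equation}
This is proved in \cite{CC} for $p=1/2$ and in \cite{Thesis} in general; we know the latter only through the accounts in \cite{Viau,HV}. Here $p_s(x)=s^{-2/3}p_1(s^{-2/3}x)$ is the density at time $s$ of the centred stable process $\mathbf L$ with L\'evy measure $y^{-1}\nu(dy)$, and
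\begin{equation}\label{airy}
p_1(x)=-\tfrac12e^{x^3/12}\big(x\,\mathrm{Ai}(x^2/4)+2\,\mathrm{Ai}'(x^2/4)\big).
\end{equation}

Settling a conjecture of \cite{CC}, Viau \cite[Theorem 1.1]{Viau} showed that for $p>0$,
\begin{equation}\label{viau}
X_p(t)-(1+p)t\longrightarrow0\quad\text{almost surely as }t\to\infty.
\end{equation}
He also showed \cite[Theorem 1.2]{Viau} that $X_0(t)-t$ converges to a law $\mu$ whose tails are $O(e^{-cx^3})$. Our first two results sharpen these theorems. Put
\[\sigma_p^2=\frac{1+p}{p(2-p)}.\]

\begin{theorem}\label{thm:positive}
Let $p\in(0,1]$. On an enlarged probability space there is a standard Brownian motion $B$ such that almost surely, for every $\delta>0$,
\[X_p(t)=(1+p)t+\sigma_p\,t^{-1/p}B\big(t^{2/p-1}\big)+o\big(t^{-1+\delta}\big).\]
In particular $\sqrt t\,(X_p(t)-(1+p)t)$ converges in law to $\mathcal N(0,\sigma_p^2)$, and for either sign
\[\limsup_{t\to\infty}\ \pm\sqrt{\frac{t}{2\log\log t}}\,\big(X_p(t)-(1+p)t\big)=\sigma_p\quad\text{a.s.}\]
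\end{theorem}

For $\theta\ge0$, define the symmetric probability measure
\[\mu_\theta(dx)=\frac{p_1(-\theta-x)\,p_1(-\theta+x)}{p_2(-2\theta)}\,dx.\]
It is the law of $\mathbf L(1)+\theta$ given $\mathbf L(2)=-2\theta$.

\begin{theorem}\label{thm:zero}
The law of $X_0(t)-t$ converges in total variation to
\[\mu(dx)=\mu_0(dx)=12^{1/3}\,\Gamma(1/3)\,p_1(x)p_1(-x)\,dx.\]
As $x\to\infty$,
\[\mu((-\infty,-x])=\mu([x,\infty))\sim\frac{12^{1/3}\Gamma(1/3)}{\pi}\,x^{-4}e^{-x^3/6}.\]
Moreover, for either sign, $\limsup_{t\to\infty}\pm(X_0(t)-t)/(6\log t)^{1/3}=1$ almost surely.
\end{theorem}

The bounds of \cite{Viau} allow any $c<1/6$ for the right tail and any $c<p_1(0)/9\approx0.029$ for the left tail. The value $1/6$ is suggested there for both, and Theorem \ref{thm:zero} confirms it.

In these two statements $n$ tends to infinity before $t$, and $p$ is fixed. Our third result removes both restrictions. The centring involves the increasing function
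\[u(g)=\sum_{k\ge0}\frac{g^k}{1+kp},\qquad 0\le g<1.\]
For fixed $p,\epsilon>0$, the proportion of frozen vertices after $\frac n2(1+\epsilon)$ steps tends to $u^{-1}(1+\epsilon)$. This was predicted by Krapivsky \cite{Krapivsky} and proved by Haas and Viau \cite{HV}, in the version of the model without loops.

\begin{theorem}\label{thm:finite}
Let $p=p(n)\in[0,1]$ and $m=\frac n2(1+\epsilon)$, where $\epsilon\to0$ and $t:=\epsilon n^{1/3}\to\infty$. Put $g_*=u^{-1}(1+\epsilon)$.
\begin{enumerate}
\item[(i)] If $pt\to\theta\in[0,\infty)$, then $n^{-2/3}(G_p(n,m)-ng_*)$ converges in law to $\mu_\theta$.
\item[(ii)] If $pt\to\infty$, then $(G_p(n,m)-ng_*)/(\sigma_p\sqrt{n/\epsilon})$ converges in law to $\mathcal N(0,1)$.
\end{enumerate}
\end{theorem}

Every sequence $p(n)$ has a subsequence of one of these two types, so this describes the entire barely supercritical regime. For $p=1$ we find the classical variance $2n/\epsilon$. We do not treat fixed $\epsilon>0$. Finally, Theorem \ref{thm:zero} identifies the self-organized critical state of the model.

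\begin{corollary}\label{cor:forest}
For $p=0$, the scaling limit of the ranked tree sizes at time $t$ converges in total variation, as $t\to\infty$, to the ranked jumps made during $[0,1]$ by $\mathbf L$ conditioned on $\mathbf L(2)=0$.
\end{corollary}

Section \ref{sec:prelim} collects facts on $p_1$, on $X_p$ and on random forests. Sections \ref{sec:positive}, \ref{sec:zero} and \ref{sec:finite} prove the three theorems in turn; the convergence \eqref{viau} is used only in Section \ref{sec:positive}. Section \ref{sec:appl} contains Corollary \ref{cor:forest} and two other applications.

\section{Preliminaries}\label{sec:prelim}

The letters $c,C$ denote positive constants which may change from line to line, and $a\asymp b$ means $cb\le a\le Cb$.

\subsection{Preliminaries on $p_1$}

The function $p_1$ is smooth and positive. Both $p_1$ and $p_1'$ are bounded and decay faster than any exponential at $-\infty$. As $x\to+\infty$ (see \cite[Section 2.1]{Viau}),
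\begin{equation}\label{tails}
p_1(-x)=\sqrt{\frac x{2\pi}}\,e^{-x^3/6}\big(1+O(x^{-3})\big),\qquad p_1(x)\sim\frac{x^{-5/2}}{\sqrt{2\pi}}.
\end{equation}
For $\lambda>0$ and $r=\sqrt{2\lambda}$, we have the standard transforms
\begin{equation}\label{laplace}
\int_{\mathbb R} e^{-\lambda x}p_1(x)dx=e^{r^3/3},\qquad\int(1-e^{-\lambda y})\nu(dy)=r,\qquad\int ye^{-\lambda y}\nu(dy)=\frac1r.
\end{equation}

\begin{lemma}\label{lem:identities}
For every real $x$,
\[\int\big(p_1(x-y)-p_1(x)\big)\nu(dy)=xp_1(x),\qquad\int y\,p_1(x-y)\nu(dy)=x^2p_1(x)-2p_1'(x).\]
\end{lemma}

\begin{proof}
By \eqref{laplace}, the two-sided Laplace transforms of $xp_1$, $x^2p_1$ and $p_1'$ are $e^{r^3/3}$ times $-r$, $r^2+1/r$ and $r^2/2$ respectively. Those of the two integrals are $e^{r^3/3}$ times $-r$ and $1/r$. Fubini's theorem applies to the first integral because $\int e^{-\lambda x}|p_1(x-y)-p_1(x)|dx\le C_\lambda(y\wedge1)$. All these functions are continuous, so the identities follow.
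\end{proof}

For $z\in\mathbb R$ and $k\ge1$, let
\[\pi_z(dy)=\frac{p_1(-z-y)}{p_1(-z)}\nu(dy),\qquad J_k(z)=\int y^k\pi_z(dy).\]
The functions $J_k$ are finite and continuous. The next lemma is a two-sided form of estimates in \cite[Lemma 2.2]{Viau}.

\begin{lemma}\label{lem:J}
As $z\to+\infty$, we have $J_k(z)=a_kz^{1-2k}(1+O(z^{-3}))$, where $a_k>0$ and $a_1=a_2=1$.
\end{lemma}

\begin{proof}
Put $y=w/z^2$. By \eqref{tails}, uniformly in $w>0$,
\[\frac{p_1(-z-y)}{p_1(-z)}=e^{-w/2}\big(1+O(z^{-3}(1+w^3))\big).\]
This gives the claim with $a_k=\int w^ke^{-w/2}\nu(dw)$.
\end{proof}

\subsection{Background on $X_p$}

The increments of $X=X_p$ are the sums of its jumps, and its jump measure has compensator $\mathbf n_p(s,X(s-),dy)\,ds$. The predictable processes
\[v_k(s)=\int y^k\,\mathbf n_p(s,X(s-),dy)=pX(s-)J_k(X(s-)-s)+\tfrac12J_{k+1}(X(s-)-s)\]
are locally bounded. Hence
\[H(t)=X(t)-X(0)-\int_0^tv_1(s)ds\]
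is a locally square integrable martingale with $\langle H\rangle_t=\int_0^tv_2(s)ds$. We shall use the strong law for such martingales, in discrete or continuous time: almost surely, for all $\delta>0$,
\begin{equation}\label{slln}
M(t)=O\big((1+\langle M\rangle_t)^{1/2+\delta}\big).
\end{equation}

\subsection{Background on uniform forests}

This subsection is needed only in Section \ref{sec:finite}. Consider a uniform forest with $N$ labelled vertices, $M$ edges and $K=N-M$ trees. Let $c_k$ be its expected number of trees of size $k$. We rescale with $\eta=n^{-1/3}$ and set
\begin{equation}\label{forestdef}
Y=\eta^2(N-2M-1),\qquad\hat\pi=\sum_{k\ge1}k\eta^2c_k\,\delta_{k\eta^2},\qquad\hat J_r=\int y^r\hat\pi(dy).
\end{equation}
The following exact identity will give the drift of the frozen mass with the precision we need.

\begin{lemma}\label{lem:exact}
We have $Y\hat J_1+\hat J_2=(N/n)^2$.
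\end{lemma}

\begin{proof}
Let $T=xe^T$ be the exponential generating function of rooted trees. That of unrooted trees is $T_0=T-T^2/2$. Put $T_r=(x\frac d{dx})^rT_0$. Then $T_1=T$ and $T_2=T/(1-T)$, so $T_1(T_1+T_2)=2T_0T_2$.

Write $\ell(F)=K[x^N]F/[x^N]T_0^K$ and $\Sigma_r=\sum_kk^rc_k=\ell(T_0^{K-1}T_r)$. Since $\ell(xF')=N\ell(F)$,
\[N\Sigma_r=\Sigma_{r+1}+(K-1)\,\ell(T_0^{K-2}T_1T_r).\]
Add the cases $r=1,2$ and use $\Sigma_1=N$. We get $N^2=(2K-N-1)\Sigma_2+\Sigma_3$, which is the claim after multiplication by $\eta^6$.
\end{proof}

We next use the classical random walk description of forests, as in \cite{Britikov,CC}. For $0<\rho\le1$, let $(S_i)$ be a random walk whose steps have, under $\P_\rho$, the law
\[q_\rho(k)=\frac2{2-\rho}\,\frac{k^{k-2}\rho^{k-1}e^{-k\rho}}{k!},\qquad k\ge1.\]
Their mean is $2/(2-\rho)$. By Cayley's formula, for any $\rho$,
\begin{equation}\label{ck}
c_k=Kq_\rho(k)\frac{\P_\rho(S_{K-1}=N-k)}{\P_\rho(S_K=N)}.
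\end{equation}
For $\rho=1$ we have $q_1(k)\sim\sqrt{2/\pi}\,k^{-5/2}$. In terms of the walk, Britikov's estimates \cite{Britikov} state that, as $K\to\infty$,
\begin{gather}
\sup_i\big|(2K)^{2/3}\P_1(S_K=2K+i)-p_1(i/(2K)^{2/3})\big|\to0,\label{llt}\\
\P_1(S_K=2K+i)\sim Kq_1(i)\quad\text{if }i/K^{2/3}\to+\infty\text{ and }i=O(K).\label{lld}
\end{gather}

\begin{lemma}\label{lem:forest}
There is $Y_0\ge1$ such that the following hold for large $n$, whenever $3n/4\le N\le n$ and $|N-2M|\le n/4$.
\begin{enumerate}
\item[(a)] If $Y\ge Y_0$, then $\int y^re^{2y}\hat\pi(dy)\le C_rY^{1-2r}$ for $r\ge1$. If $N\sim n$, $Y\to\infty$ and $\eta Y\to0$, then $\hat J_2\sim Y^{-3}$.
\item[(b)] For each fixed $R>0$, if $Y\le R$, then
\[\hat\pi\big([|Y|+1,|Y|+2]\big)\ge c_R,\qquad\int ye^{2(y-|Y|)_+}\hat\pi(dy)\le C_R(1+|Y|)^{5/2}.\]
\item[(c)] If $N\sim n$ and $Y\to z\in\mathbb R$, then $y\hat\pi(dy)\to y\pi_z(dy)$ weakly, as finite measures.
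\end{enumerate}
\end{lemma}

\begin{proof}
Note that $n/4\le K\le n$.

(a) Take $\rho=2M/N$, so that $\E_\rho S_K=N$, and put $\delta=1-\rho\in[\eta Y,1/3]$. Stirling's formula gives $q_\rho(k)\asymp k^{-5/2}(\rho e^{1-\rho})^k$, where $e^{-\delta^2}\le\rho e^{1-\rho}\le e^{-\delta^2/2}$. So $q_\rho$ has variance $\sigma^2\asymp1/\delta$ and third moment $O(\delta^{-3})$. For $|x|\le\pi$, its characteristic function $\varphi$ satisfies
\[1-|\varphi(x)|^2\ge q_\rho(1)\sum_{1\le k\le\delta^{-2}\wedge(\pi/|x|)}q_\rho(k+1)(1-\cos kx)\ge c\min(x^2/\delta,|x|^{3/2}).\]
Since $K\delta^3\ge Y^3/4$, for $Y\ge1$ this yields
\[\big|\varphi\big(w/(\sigma\sqrt K)\big)\big|^{K-1}\le e^{-c\min(w^2,|w|^{3/2})},\qquad|w|\le\pi\sigma\sqrt K.\]
When $Y\to\infty$, Lyapunov's ratio is $O((K\delta^3)^{-1/2})\to0$, so the central limit theorem holds. Fourier inversion and dominated convergence then give the uniform local central limit theorem for $S_K$ and $S_{K-1}$.

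Consequently the ratio of probabilities in \eqref{ck} is at most $2$ for all $k$ once $Y\ge Y_0$. It tends to $1$ when $Y\to\infty$ and $k=O(\delta^{-2})$, because $\delta^{-2}=o(\sigma\sqrt K)$. Thus, for $y\in\eta^2\mathbb N$,
\[\hat\pi(\{y\})\le C\eta^2y^{-3/2}e^{-Y^2y/2}.\]
Under the second set of assumptions in (a), we also have $\hat\pi(\{y\})\sim\eta^2(2\pi y^3)^{-1/2}e^{-Y^2y/2}$, uniformly for $Y^2y$ in compact subsets of $(0,\infty)$. Summing over $y$, with $Y_0\ge3$, proves both claims.

(b) Take $\rho=1$. By \eqref{llt} and \eqref{lld}, $\P_1(S_K=N)\asymp\eta^2(1+|Y|)^{-5/2}$, with constants depending on $R$. Hence, for $y=k\eta^2$,
\[\hat\pi(\{y\})\asymp y^{-3/2}(1+|Y|)^{5/2}\,\P_1(S_{K-1}=N-k),\qquad N-k=2K-1-\frac{Y+y}{\eta^2}.\]
By \eqref{llt}, the last probability is at least $c_R\eta^2$ when $y-|Y|\in[1,2]$, which proves the lower bound. It is always at most $C\eta^2$, which handles the part $y\le1$ of the integral. For $y>1$, use $y^{-1/2}e^{2(y-|Y|)_+}\le1+e^{2(y+Y)}$ and
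\[\sum_ke^{2(y+Y)}\P_1(S_{K-1}=N-k)\le\E_1e^{2\eta^2(2K-1-S_{K-1})}\le C.\]
The last inequality holds because the mean and tail of $q_1$ give $\E_1e^{-\lambda(S_1-2)}\le1+C\lambda^{3/2}$ for $0\le\lambda\le1$.

(c) By \eqref{ck} and \eqref{llt}, $\eta^{-2}\hat\pi(\{y\})$ converges to the density of $\pi_z$, locally uniformly on $(0,\infty)$. It is at most $Cy^{-3/2}$, and (b) controls large $y$.
\end{proof}

\section{The case $p>0$}\label{sec:positive}

Fix $p\in(0,1]$, and write $Z(t)=X_p(t)-(1+p)t$ and $\gamma=2/p-1\ge1$. As in \cite{Viau}, we split $X_p$ into its compensator and a martingale. The drift of $Z$ is close to $-Z/(pt)$, so $t^{1/p}Z(t)$ is nearly a martingale. We first replace it by a martingale with deterministic bracket, and then embed that martingale in a Brownian motion.

\subsection{A martingale with deterministic bracket}

Let $\bar v(s)=(1+p)/(ps)^2$ and $\mathcal G=\{s\ge t_0:|Z(s-)|\le1\}$, where $t_0$ is a large constant. Note that
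\[\frac{pX_p(s)}{X_p(s)-s}=p+\frac{ps}{ps+Z(s)}.\]
So Lemma \ref{lem:J} gives, for $s\in\mathcal G$ and with deterministic constants,
\begin{equation}\label{vk}
v_1(s)=1+p-\frac{Z(s-)}{ps}+O(s^{-2}),\quad v_2(s)=\bar v(s)\big(1+O(s^{-1})\big),\quad v_4(s)=O(s^{-6}).
\end{equation}
We choose $t_0$ so that $v_2\ge\bar v/2$ on $\mathcal G$. Take an independent Brownian motion $B'$ and define
\[\tilde H(t)=\int_0^ts^{1/p}\sqrt{\bar v(s)}\,\Big(\frac{\one_{s\in\mathcal G}}{\sqrt{v_2(s)}}\,dH(s)+\one_{s\notin\mathcal G}\,dB'(s)\Big).\]
This is a square integrable martingale, with $\langle\tilde H\rangle_t=\int_0^ts^{2/p}\bar v(s)ds=\sigma_p^2t^\gamma$.

\begin{lemma}\label{lem:linear}
Almost surely, $t^{1/p}Z(t)=\tilde H(t)+o(t^{1/p-1+\delta})$ for every $\delta>0$.
\end{lemma}

\begin{proof}
Integration by parts gives
\[t^{1/p}Z(t)=\int_0^ts^{1/p}dH(s)+\int_0^ts^{1/p}\Big(v_1(s)-1-p+\frac{Z(s)}{ps}\Big)ds.\]
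By \eqref{viau}, almost surely $\mathcal G$ contains all large times. By \eqref{vk}, the second integral is then $O(t^{1/p-1}\log t)$. The difference between the first integral and $\tilde H$ is a local martingale. For large $s$, its bracket has derivative $s^{2/p}(\sqrt{v_2}-\sqrt{\bar v})^2=O(s^{2/p-4})$. That bracket is therefore $O(t^{2/p-2})$, and \eqref{slln} concludes.
\end{proof}

\subsection{Proof of Theorem \ref{thm:positive}}

Let $t_k=\sqrt k$ for $k\ge1$. On $[t_k,t_{k+1}]$, the bracket of $\tilde H$ increases by $O(k^{\gamma/2-1})$. By \eqref{vk}, the fourth powers of the jumps of $\tilde H$ on that interval have expected sum $O(\int_{t_k}^{t_{k+1}}s^{4/p-6}ds)=O(k^{\gamma-5/2})$. The Burkholder--Rosenthal inequality gives
\begin{equation}\label{fourth}
\E\sup_{t_k\le t\le t_{k+1}}|\tilde H(t)-\tilde H(t_k)|^4\le Ck^{\gamma-2}.
\end{equation}
By Borel--Cantelli, the oscillation of $\tilde H$ on $[t_k,t_{k+1}]$ is almost surely $o(k^{(\gamma-1)/4+\delta})$.

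We apply Skorokhod's embedding \cite[Theorem A.1]{HH} to the martingale $(\tilde H(t_k))_k$. It provides a Brownian motion $W$ and increasing times $T_k$ such that $(W(T_k))_k$ has the law of $(\tilde H(t_k))_k$. The conditional mean of $T_{k+1}-T_k$ is the conditional variance of the corresponding increment, and its second moment is at most a constant times the fourth moment of that increment. After enlarging the probability space, we may assume that $\tilde H(t_k)=W(T_k)$ for all $k$.

The conditional variances are deterministic, so $T_k-\sigma_p^2t_k^\gamma$ is a martingale. By \eqref{fourth}, its increments have second moments $O(k^{\gamma-2})$. Kronecker's lemma then gives $T_k-\sigma_p^2t_k^\gamma=o(k^{(\gamma-1)/2+\delta})$ almost surely. The same bound holds for $t_{k+1}^\gamma-t_k^\gamma$. Gaussian tail bounds and Borel--Cantelli now yield
\[\sup_{t_k\le t\le t_{k+1}}|W(T_k)-W(\sigma_p^2t^\gamma)|=o(k^{(\gamma-1)/4+\delta})\quad\text{a.s.}\]
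Since $k^{(\gamma-1)/4}=t_k^{1/p-1}$, Lemma \ref{lem:linear} proves the expansion, with $B(x)=W(\sigma_p^2x)/\sigma_p$. The last two assertions follow from Brownian scaling and the Brownian law of the iterated logarithm.\qed

\section{The case $p=0$}\label{sec:zero}

By \eqref{kernel}, the generator of $X_0(t)-t$ is the case $\theta=0$ of
\[\mathcal A_\theta f(w)=-f'(w)+\int\big(f(w+y)-f(w)\big)\Big(\theta+\frac y2\Big)\pi_{\theta+w}(dy).\]
We treat every $\theta\ge0$, since Section \ref{sec:finite} needs them all. The main observation is that $\mathcal A_\theta$ is a ground state (or Doob) transform of a L\'evy process in a quadratic potential. This potential is even, and time reversal then gives the invariant law.

\subsection{A Feynman--Kac representation}

Fix $\theta\ge0$. Let $\xi_t+t$ be the driftless subordinator, started at $0$, with L\'evy measure $\Lambda(dy)=(\theta+y/2)e^{-y/2}\nu(dy)$. On bounded $C^1$ functions with bounded derivative, the generator of $\xi$ is
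\[\mathcal K\phi(w)=-\phi'(w)+\int\big(\phi(w+y)-\phi(w)\big)\Lambda(dy).\]
Define
\begin{gather*}
h(w)=e^{w/2}p_1(-\theta-w),\qquad U(w)=\frac{w^2-\theta^2}2+\theta-1,\\
Q_t\phi(w)=\E\Big[\phi(w+\xi_t)\,e^{-\int_0^tU(w+\xi_s)ds}\Big],\qquad P_tf=\frac{Q_t(hf)}h.
\end{gather*}
The functions $h$ and $h'$ are bounded, $h$ is positive and vanishes at $\pm\infty$, and $U$ is bounded below.

\begin{lemma}\label{lem:semigroup}
$(P_t)$ is a Markov semigroup. For $f\in C_c^1(\mathbb R)$, the function $(t,w)\mapsto P_tf(w)$ is $C^1$ and satisfies $\partial_tP_tf=\mathcal A_\theta P_tf$.
\end{lemma}

\begin{proof}
Put $x=-\theta-w$. By Lemma \ref{lem:identities}, and \eqref{laplace} with $\lambda=1/2$,
\begin{align*}
e^{-w/2}\mathcal Kh(w)&=p_1'(x)-\tfrac12p_1(x)+\int\big(p_1(x-y)-e^{-y/2}p_1(x)\big)\Big(\theta+\frac y2\Big)\nu(dy)\\
&=p_1'(x)-\tfrac12p_1(x)+\theta(x+1)p_1(x)+\tfrac12(x^2-1)p_1(x)-p_1'(x).
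\end{align*}
Thus $\mathcal Kh=Uh$. By It\^o's formula, $h(w+\xi_t)e^{-\int_0^tU(w+\xi_s)ds}$ is a local martingale. It is bounded on bounded time intervals, so $Q_th=h$ and $P_t1=1$.

Let $\phi=hf$. Differentiation under the expectation gives
\[\partial_wQ_t\phi(w)=\E\Big[\Big(\phi'(w+\xi_t)-\phi(w+\xi_t)\int_0^t(w+\xi_s)ds\Big)e^{-\int_0^tU(w+\xi_s)ds}\Big].\]
By Cauchy--Schwarz the integrand is bounded, uniformly in $w$ and locally uniformly in $t$. So $Q_t\phi$ and $\partial_wQ_t\phi$ are bounded in the same sense, and jointly continuous. By the semigroup property and It\^o's formula, the right derivative of $Q_t\phi$ in $t$ is $(\mathcal K-U)Q_t\phi$. This is continuous, so $Q_t\phi$ is $C^1$. Finally, $\mathcal Kh=Uh$ and
\[\frac{h(w+y)}{h(w)}\Lambda(dy)=\Big(\theta+\frac y2\Big)\pi_{\theta+w}(dy)\]
imply $(\mathcal K-U)(hP_tf)=h\,\mathcal A_\theta P_tf$.
\end{proof}

\begin{proposition}\label{prop:ergodic}
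The law $\mu_\theta$ is invariant for $(P_t)$, and for all $t\ge0$ and $w\in\mathbb R$,
\[\|P_t(w,\cdot)-\mu_\theta\|_{\mathrm{TV}}\le Ce^{-ct}/h(w).\]
\end{proposition}

\begin{proof}
For measurable $\phi,\psi\ge0$, we claim that
\[\int\psi(-w)Q_t\phi(w)dw=\int\phi(-w)Q_t\psi(w)dw.\]
On the left, use Fubini's theorem and substitute $w'=-w-\xi_t$. Since $U$ is even, the result is
\[\int\phi(-w')\,\E\Big[\psi(w'+\xi_t)\,e^{-\int_0^tU(w'+\xi_t-\xi_s)ds}\Big]dw'.\]
The reversed process $(\xi_t-\xi_{(t-s)-})_{s\le t}$ has the law of $(\xi_s)_{s\le t}$, which proves the claim. With $\psi=h$ and $\phi=hf$ it reads
\[\int h(w)h(-w)P_tf(w)dw=\int h(w)h(-w)f(w)dw.\]
As $h(w)h(-w)$ is proportional to the density of $\mu_\theta$, this law is invariant.

We use Harris' theorem in the form of \cite{HM}. Suppose that $P_1V\le\frac12V+C$, and that on each sublevel set of $V$ the measures $P_1(w,\cdot)$ dominate a common nonzero measure. Then $P_k(w,\cdot)$ is within $Ce^{-ck}(1+V(w))$ of the unique invariant law.

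Take $V=1/h$, which is bounded away from $0$ and has compact sublevel sets. We have $P_1V=V\cdot Q_11$. The function $Q_11$ is bounded, and tends to $0$ at $\pm\infty$ by dominated convergence. Therefore
\begin{equation}\label{harris}
P_1V\le\tfrac12V+C.
\end{equation}
Now let $|w|\le R$. If $w+\xi_1\in[R,R+1]$, the whole path stays in $[-R-1,R+2]$. So $P_1(w,A)\ge c\,\P(w+\xi_1\in A)$ for $A\subset[R,R+1]$. With positive probability the jumps of size at most $1/2$ have sum at most $1/2$, and there is exactly one larger jump. The density of that jump is bounded below on $[1/2,2R+2]$. Hence $P_1(w,A)\ge c'\,\mathrm{Leb}(A)$. This proves the bound at integer times, and it extends to all times because $P_s$ contracts total variation.
\end{proof}

\subsection{Proof of Theorem \ref{thm:zero}}

Take $\theta=0$ and $Z(t)=X_0(t)-t$. By Lemma \ref{lem:semigroup} and It\^o's formula, $(P_{t-s}f(Z(s)))_{s\le t}$ is a bounded local martingale for $f\in C_c^1$. So $Z$ has semigroup $(P_t)$, and Proposition \ref{prop:ergodic} gives the convergence to $\mu_0$. By \eqref{airy},
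\[p_2(0)=-2^{-2/3}\mathrm{Ai}'(0)=\big(12^{1/3}\Gamma(1/3)\big)^{-1}.\]
By \eqref{tails}, $p_1(x)p_1(-x)\sim(2\pi)^{-1}x^{-2}e^{-x^3/6}$, and integration gives the tails.

For the last assertion we condition on $Z(0)$ and fix $\delta\in(0,1)$. By Proposition \ref{prop:ergodic}, the probabilities $\P(|Z(k)|^3>6(1+\delta)\log k)$ are summable. Since $Z(k)-1\le Z(t)\le Z(k+1)+1$ on $[k,k+1]$, both upper limits are at most $1$.

Conversely, let $t_k=\lfloor k^{1+\delta}\rfloor$ and $x_k=(6(1-\delta)\log k)^{1/3}$. Then
\[\P\big(\pm Z(t_{k+1})\ge x_k\mid Z(s),\,s\le t_k\big)\ge\mu_0([x_k,\infty))-Ce^{-c(t_{k+1}-t_k)}V(Z(t_k)).\]
The first terms have infinite sum. The second terms have almost surely finite sum, because $\E V(Z(t_k))$ is bounded by \eqref{harris}. By L\'evy's conditional Borel--Cantelli lemma, both upper limits are at least $((1-\delta)/(1+\delta))^{1/3}$. Let $\delta\to0$.\qed

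\section{The barely supercritical graph}\label{sec:finite}

We work under the assumptions of Theorem \ref{thm:finite}, with $n$ large and $\eta=n^{-1/3}$. Constants never depend on $n$, $p$ or the time index. We first index the graph by its number of kept edges, which makes the frozen mass a one-dimensional Markov chain. A Lyapunov function keeps this chain within $O(n^{2/3})$ of a deterministic curve, uniformly in $p$; an argument of the same kind is used for frozen percolation in \cite{RSY}. We then identify the two limit laws and return to the original clock.

\subsection{The chain of kept edges}

We rely on the \emph{free forest property} \cite{CC,Thesis,HV}: given the numbers of frozen vertices and of kept edges at all steps so far, the unfrozen part is a uniform forest with its numbers of vertices and edges. Let $m_j$ be the step at which the $j$-th edge is kept, and put $g_j=G_p(n,m_j)/n$. At that step the forest has $N=n(1-g_j)$ vertices and $M=j-ng_j$ edges. A proposed edge is then kept with probability $\alpha(g_j)$, where
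\[\alpha(g)=(1-g)^2+2pg(1-g).\]
So $(g_j)$ is a Markov chain, whose filtration we denote by $(\F_j)$. Given this chain, the variables $m_{j+1}-m_j$ are independent and geometric, with means $1/\alpha(g_j)$. We start at $j_0=\lceil n/2\rceil$.

\begin{lemma}\label{lem:start}
We have $g_{j_0}=O_\P(\eta)$ and $m_{j_0}=n/2+O_\P(\sqrt n)$.
\end{lemma}

\begin{proof}
Let $D_i$ be the number of vertices in cyclic components of the multigraph formed by the first $i$ proposed edges. Then $G_p(n,i)\le D_i$. A vertex of a cyclic component starts a path, of some length $l\ge0$, whose end is joined back to the path by a further edge. For $i<n/2$, a union bound therefore gives
\[\E D_i\le\sum_{l\ge0}(l+1)(2i/n)^{l+1}\le(1-2i/n)^{-2}.\]
Thus $D_i=O_\P(\sqrt n)$ at $i=\lfloor n/2-n^{3/4}\rfloor$. At $i'=\lfloor n/2+n^{2/3}\rfloor$ we have $D_{i'}=G_1(n,i')=O_\P(n^{2/3})$, by the convergence in the critical window.

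Edge $i+1$ is discarded with conditional probability at most $2D_i/n$. Since $D_i$ increases, these bounds sum to $O_\P(\sqrt n)$ over $i<i'$. So $O_\P(\sqrt n)$ edges are discarded by step $i'$. In particular $m_{j_0}\le i'$ with high probability, and both claims follow.
\end{proof}

On $[0,1/4]$ we have $1/2\le u'\le(1-g)^{-2}$, and $u''$ is bounded. Define $\Phi(g)=\int_0^g\alpha u'$ on this interval, and extend $\Phi$ to $[0,1]$ with constant derivative. Then $\Phi'$ is Lipschitz, $1/4\le\Phi'\le3/2$ and $\Phi'(0)=1/(1+p)$. The series for $u$ gives $pgu'+u=1/(1-g)$. It follows by differentiation that
\begin{equation}\label{Phi}
g-\Phi(g)=(1-g)-(1-g)^2u(g)=pg(1-g)^2u'(g),\qquad g\le1/4.
\end{equation}
Set $\Delta=2\eta^2$ and
\[s_j=\eta^2(2j+1-n),\qquad Z_j=\frac{\Phi(g_j)}\eta-s_j,\qquad Y_j=\frac{g_j}\eta-s_j,\qquad\vartheta_j=\frac{pg_j}\eta.\]
Here $s_j$ is the rescaled time, which increases by $\Delta$ at each step, and $Z_j$ is the fluctuation we study. The quantity $Y_j$ is the parameter \eqref{forestdef} of the current forest. We consider $j_0\le j\le j_1$, where $j_1$ is the last index with $s_j\le2t$, and we often omit the index.

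Suppose that $g_j\le1/4$. Then Lemma \ref{lem:forest} applies, $\eta Y\le1$, and by \eqref{Phi},
\begin{equation}\label{YZ}
0\le Y-Z=(1-g)^2u'(g)\,\vartheta\asymp\vartheta\asymp p(s+Z).
\end{equation}
A given tree of size $k$ freezes at the next proposal with probability $(k^2+2pngk)/n^2$. Hence the conditional law of $y=(g_{j+1}-g_j)/\eta$, restricted to $(0,\infty)$, is
\begin{equation}\label{jumplaw}
\frac\Delta{\alpha(g)}\Big(\vartheta+\frac y2\Big)\hat\pi(dy).
\end{equation}
Moreover,
\begin{equation}\label{step}
Z_{j+1}-Z_j=-\Delta+\iota,\qquad\text{where}\quad\frac y4\le\iota\le\frac{3y}2\quad\text{and}\quad\iota=\Phi'(g)y+O(\eta y^2).
\end{equation}

\begin{lemma}\label{lem:drift}
Let $g_j\le1/4$ and $x=Z_{j+1}-Z_j$. Then $\E[|x|\mid\F_j]\le C\Delta(1+|Z|)^4$. If also $Y\ge Y_0$, then
\[\frac{\E[x\mid\F_j]}\Delta=-\frac ZY+O\Big(\frac{Y+|Z|}{Y^4}\Big),\qquad\frac{\E[x^2e^{|x|}\mid\F_j]}\Delta\le C\,\frac{Y+|Z|}{Y^3}.\]
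\end{lemma}

\begin{proof}
We have $\E[|x|\mid\F_j]\le C\Delta(1+\vartheta\hat J_1+\hat J_2)$. The first claim follows from \eqref{YZ} and Lemma \ref{lem:forest}(a,b), because $|Y|\le|Z|+Y_0$ when $Y\le Y_0$.

Let $Y\ge Y_0$. Since $\Phi'=\alpha u'$, equations \eqref{jumplaw} and \eqref{step} give
\[\Delta^{-1}\E[x\mid\F_j]=-1+u'(g)\vartheta\hat J_1+O\big(\hat J_2+\eta\vartheta\hat J_2+\eta\hat J_3\big).\]
By \eqref{YZ} and Lemma \ref{lem:exact},
\[u'(g)\vartheta\hat J_1=\frac{Y-Z}Y\Big(1-\frac{\hat J_2}{(1-g)^2}\Big).\]
Now use Lemma \ref{lem:forest}(a), $\eta\le1/Y$ and $\vartheta\le C(Y+|Z|)$. The same facts give the last claim, since $\E[x^2e^{|x|}\mid\F_j]\le C\Delta(\Delta+\vartheta Y^{-3}+Y^{-5})$.
\end{proof}

\subsection{A bound uniform in $p$}

Write $\mathcal Lf=\Delta^{-1}\E[f(Z_{j+1})-f(Z_j)\mid\F_j]$.

\begin{lemma}\label{lem:lyapunov}
If $g_j\le1/4$, then $\displaystyle\mathcal L\cosh\le\frac{C-c\cosh Z_j}{1+ps_j}$.
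\end{lemma}

\begin{proof}
Let $Y_1\ge Y_0$ be a large constant.

$\bullet$ \textbf{Case $Y\ge Y_1$.} Taylor's formula and Lemma \ref{lem:drift} give
\[\mathcal L\cosh\le-\frac{Z\sinh Z}Y+C\frac{1+|Z|}{Y^2}\cosh Z\le\frac{C'\one_{|Z|\le2}-c(1+|Z|)\cosh Z}Y,\]
provided that $C/Y_1\le1/4$. By \eqref{YZ}, $Y\le C(1+ps)(1+|Z|)$. When $|Z|\le2$, we also have $Y\ge c(1+ps)$. This proves the inequality.

$\bullet$ \textbf{Case $Y<Y_1$.} Now $Z<Y_1$, $|Y|\le|Z|+Y_1$ and $\vartheta\le C(1+|Z|)$. Since $(1+y)(e^{3y/2}-1)\le Cye^{3y/2}$, the upper bound in Lemma \ref{lem:forest}(b) gives
\[\mathcal Le^{Z}\le Ce^Z(1+\vartheta)(1+|Y|)^{5/2}e^{3|Y|/2}\le Ce^{3|Z|/4}.\]
Next, $\E[e^{\Delta-\iota}-1\mid\F_j]\le2\Delta-\E[1-e^{-\iota}\mid\F_j]$. Keep only the jumps with $y-|Y|\in[1,2]$. The lower bound in Lemma \ref{lem:forest}(b), together with $|Z|\le|Y|+C\vartheta$, gives
\[\mathcal Le^{-Z}\le e^{-Z}\big(2-c(\vartheta+|Y|)\big)\le e^{-Z}(2-c'|Z|).\]
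Hence $\mathcal L\cosh\le C\one_{|Z|\le R}-\cosh Z$ for some constant $R$. When $|Z|\le R$, relation \eqref{YZ} shows that $ps$ is bounded. This proves the inequality again.
\end{proof}

By Lemma \ref{lem:start}, $Z_{j_0}$ is tight. In studying the chain we may therefore condition on $Z_{j_0}$ and treat it as an arbitrary bounded deterministic sequence. From now on, constants may depend on its bound.

Let $\zeta$ be the first $j\ge j_0$ with $g_j>1/4$. Put $e_j=\E[\cosh Z_j;\,j\le\zeta]$ and $d_j=\Delta/(1+ps_j)$. Lemma \ref{lem:lyapunov} gives $e_{j+1}\le(1-cd_j)e_j+Cd_j$, so $e_j\le C$ up to $j_1$. We have $Z_\zeta\ge c/\eta$ on $\{\zeta\le j_1\}$, and $|Z_j|\le2/\eta$ always. Consequently,
\begin{equation}\label{moments}
\P(\zeta\le j_1)\le Ce^{-c/\eta},\qquad\max_{j_0\le j\le j_1}\E|Z_j|^r\le C_r\quad(r\ge1).
\end{equation}
Also, $\cosh Z_{i\wedge\zeta}-C\Delta i$ is a supermartingale. For any interval $I\subset[j_0,j_1]$ of length at most $T/\Delta$, optional stopping gives
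\begin{equation}\label{maximal}
\P\Big(\max_{i\in I}|Z_i|>R\Big)\le C(1+T)e^{-R}+o(1).
\end{equation}

\subsection{The two limit laws}

\begin{proposition}\label{prop:crossover}
If $pt\to\theta<\infty$ and $s_j\sim t$, then $Z_j$ converges in law to $\mu_\theta$.
\end{proposition}

\begin{proof}
Fix $T,R>0$ and $f\in C_c^1$. Put $F(r,w)=P_rf(w)$, with the semigroup of Section \ref{sec:zero} for this $\theta$. Let $j'=j-\lfloor T/\Delta\rfloor$ and $r_i=s_j-s_i$. We claim that, uniformly over $j'\le i<j$ and $|Z_i|\le R$,
\begin{equation}\label{consistency}
\E[F(r_{i+1},Z_{i+1})-F(r_i,Z_i)\mid\F_i]=o(\Delta).
\end{equation}
By compactness it suffices to consider sequences of states with $(r_i,Z_i)\to(r,w)$. Note that $p\to0$ and $g_i\to0$. So $\alpha(g_i)$ and $\Phi'(g_i)$ tend to $1$, $\vartheta_i\to\theta$, and $Y_i\to\theta+w$ by \eqref{YZ}.

The deterministic part of \eqref{step} contributes $-\Delta(\partial_rF+\partial_wF)(r,w)+o(\Delta)$. The jump contributes
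\[\frac\Delta{\alpha(g_i)}\int\big(F(r_{i+1},Z_i-\Delta+\iota)-F(r_{i+1},Z_i-\Delta)\big)\frac{\vartheta_i+y/2}y\ y\hat\pi(dy).\]
Since $F$ is bounded and $C^1$, the function integrated against $y\hat\pi(dy)$ is uniformly bounded and converges locally uniformly on $(0,\infty)$. By Lemma \ref{lem:forest}(c), the left side of \eqref{consistency} equals $\Delta(\mathcal A_\theta F-\partial_rF)(r,w)+o(\Delta)$. Lemma \ref{lem:semigroup} proves the claim.

Sum \eqref{consistency} until $|Z_i|$ first exceeds $R$, use \eqref{maximal}, and let $n$ and then $R$ tend to infinity. We obtain $\E f(Z_j)-\E P_{r_{j'}}f(Z_{j'})\to0$. By \eqref{moments}, $Z_{j'}$ is tight uniformly in $T$. Letting $T\to\infty$, Proposition \ref{prop:ergodic} gives $\E f(Z_j)\to\int f\,d\mu_\theta$.
\end{proof}

The deterministic curve is $\bar g_i=\Phi^{-1}(\eta s_i)$. Put $\bar Y_i=\bar g_i/\eta-s_i$. By \eqref{Phi} and $\Phi'\ge1/4$, uniformly for $j_0\le i\le j_1$,
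\begin{equation}\label{curve}
\bar g_i=O(\epsilon),\qquad\bar Y_i=ps_i(1+O(\epsilon)),\qquad|Y_i-\bar Y_i|=|g_i-\bar g_i|/\eta\le4|Z_i|.
\end{equation}

\begin{proposition}\label{prop:gauss}
For $j_0\le j\le j_1$, we have $\E|Z_j|\le C(1+ps_j)^{-1/2}$. If $pt\to\infty$ and $s_j\sim t$, then $\sqrt{pt(1+p)(2-p)}\,Z_j$ converges in law to $\mathcal N(0,1)$.
\end{proposition}

\begin{proof}
Write $\lambda=ps_j$. By \eqref{moments}, we may assume that $\lambda>4Y_0+1$. Let $i_0$ be the first index with $ps_i\ge4Y_0$. For $i_0\le i<j$, let
\[\mathcal G_i=\{|Z_i|\le\bar Y_i/8\},\qquad\chi_i=\one_{\mathcal G_i}\big(Z_{i+1}-\E[Z_{i+1}\mid\F_i]\big),\]
and define the remainder $R_i$ by
\begin{equation}\label{recursion}
Z_{i+1}=(1-\Delta/\bar Y_i)Z_i+\chi_i+R_i.
\end{equation}
On $\mathcal G_i$, \eqref{curve} gives $g_i=O(\epsilon)$, $Y_i\ge Y_0$ and $Y_i\asymp\vartheta_i\asymp\bar Y_i$. By Lemma \ref{lem:drift}, $|R_i|\le C\Delta(1+Z_i^2)\bar Y_i^{-2}$ there. Off $\mathcal G_i$ we use the first bound of that lemma, together with \eqref{moments} and Markov's inequality. We bound the moments of $\chi_i$ by \eqref{jumplaw} and Lemma \ref{lem:forest}(a). Altogether,
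\begin{equation}\label{errors}
\E|R_i|\le\frac{C\Delta}{(ps_i)^2},\qquad\E[\chi_i^2\mid\F_i]\le\frac{C\Delta}{(ps_i)^2},\qquad\E\chi_i^4\le\frac{C\Delta}{(ps_i)^6}.
\end{equation}

Solving \eqref{recursion} gives
\[Z_j=w_{i_0-1}Z_{i_0}+\sum_{i=i_0}^{j-1}w_i(\chi_i+R_i),\qquad w_i=\prod_{l=i+1}^{j-1}\Big(1-\frac\Delta{\bar Y_l}\Big)=\Big(\frac{s_{i+1}}{s_j}\Big)^{(1+o(1))/p}.\]
The $o(1)$ is uniform, since $-\log(1-\Delta/\bar Y_l)=(1+o(1))p^{-1}\log(s_{l+1}/s_l)$ by \eqref{curve}. For fixed $a\ge1$ and $1\le\beta<1+3a/4$, it follows that
\begin{equation}\label{sums}
\sum_i\frac{w_i^a\Delta}{(ps_i)^\beta}\le C\int_0^{s_j}\Big(\frac s{s_j}\Big)^{3a/(4p)}\frac{ds}{(ps)^\beta}=\frac{C\lambda^{1-\beta}}{3a/4-(\beta-1)p}\le C'\lambda^{1-\beta}.
\end{equation}
We have $w_{i_0-1}\le C\lambda^{-3/4}$. Since $ps_i\ge1$, we may combine \eqref{errors} with \eqref{sums} for $(a,\beta)=(1,5/3)$, $(2,2)$ and $(4,7/2)$. This gives
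\begin{equation}\label{three}
\sum_iw_i\E|R_i|\le C\lambda^{-2/3},\qquad\sum_iw_i^2\E\chi_i^2\le C\lambda^{-1},\qquad\sum_iw_i^4\E\chi_i^4\le C\lambda^{-5/2}.
\end{equation}
The $\chi_i$ are martingale differences, so the first assertion follows.

Suppose now that $\lambda\to\infty$. Then $\sqrt\lambda Z_j=\sqrt\lambda\sum_iw_i\chi_i+o_\P(1)$. Fix $\delta\in(0,1)$, and consider $s_i\ge\delta s_j$ and $|Z_i|\le\sqrt\lambda$. Uniformly in this range, $Y_i\sim ps_i$, $\vartheta_i\sim(1+p)ps_i$ and $\Phi'(g_i)\sim1/(1+p)$. By Lemma \ref{lem:forest}(a),
\[\E[\chi_i^2\mid\F_i]=\E[\iota^2\mid\F_i]-O(\Delta^2)\sim\frac\Delta{(1+p)(ps_i)^2},\]
where we used $\Delta(ps_i)^2=O(\epsilon^2)$.

By \eqref{moments} and \eqref{errors}, the events $|Z_i|>\sqrt\lambda$ contribute $o(1)$ in $L^1$ to $\lambda\sum_iw_i^2\E[\chi_i^2\mid\F_i]$. By the integral in \eqref{sums}, the indices with $s_i<\delta s_j$ contribute $O(\sqrt\delta)$. Hence
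\[\lambda\sum_iw_i^2\E[\chi_i^2\mid\F_i]=\frac\lambda{1+p}\int_0^{s_j}\Big(\frac s{s_j}\Big)^{2/p}\frac{ds}{(ps)^2}+o_\P(1)=\frac1{(1+p)(2-p)}+o_\P(1).\]
The last bound in \eqref{three} is Lyapunov's condition. The martingale central limit theorem \cite[Corollary 3.1]{HH} concludes.
\end{proof}

\subsection{Proof of Theorem \ref{thm:finite}}

Put $\omega=n^{2/3}(1+pt)^{-1/2}$. In both cases of the theorem, $\omega$ has the order of the stated normalization. Also $\sqrt n=o(\omega)$ and $\omega=o(\epsilon n)$.

Let $j_0\le j\le j_1$. On $\{\zeta>j_1\}$ the geometric waiting times have bounded variances. Lemma \ref{lem:start} thus gives
\[m_j=\frac n2+\sum_{i=j_0}^{j-1}\frac1{\alpha(g_i)}+O_\P(\sqrt n).\]
On the same event, replacing $g_i$ by $\bar g_i$ changes the sum by at most $C\eta\sum_i|Z_i|$. By Proposition \ref{prop:gauss}, this has expectation at most
\[\frac{C\eta}\Delta\int_0^{2t}\frac{ds}{\sqrt{1+ps}}\le C\epsilon\omega=o(\omega).\]
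Since $\eta s_i$ increases in steps of $2/n$ and $\Phi'=\alpha u'$,
\[\sum_{i=j_0}^{j-1}\frac1{\alpha(\bar g_i)}=\frac n2\int_0^{\bar g_j}\frac{\Phi'(g)}{\alpha(g)}dg+O(1)=\frac n2\big(u(\bar g_j)-1\big)+O(1).\]
Therefore $m_j=\frac n2u(\bar g_j)+o_\P(\omega)$.

Fix $\delta>0$, and choose $j_\pm$ with $n\bar g_{j_\pm}=ng_*\pm\delta\omega+O(1)$. Since $\Phi(g_*)\sim u(g_*)-1=\epsilon$, we have $s_{j_\pm}\sim t$. Since $m=\frac n2u(g_*)$ and $u'\ge1/2$, with high probability $m_{j_-}\le m\le m_{j_+}$. On that event,
\[ng_{j_-}\le G_p(n,m)\le ng_{j_+}.\]
Finally, $\Phi(g_j)-\Phi(\bar g_j)=\eta Z_j$, so
\[ng_{j_\pm}-ng_*=(1+p+o_\P(1))\,n^{2/3}Z_{j_\pm}\pm\delta\omega+O(1).\]
In case (i), $p\to0$ and we apply Proposition \ref{prop:crossover}. In case (ii) we apply Proposition \ref{prop:gauss}, noting that
\[\frac{(1+p)^2n^{4/3}}{pt(1+p)(2-p)}=\frac{\sigma_p^2n}\epsilon.\]
The limit laws have no atoms, so letting $\delta\to0$ proves the theorem.\qed

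\section{Applications to the frozen multiplicative coalescent}\label{sec:appl}

The frozen multiplicative coalescent is the scaling limit of the component sizes in the critical window. Its standard particles correspond to trees, and its frozen particles have total mass $X_p(t)$. By \cite[Proposition 5.1]{Viau}, given $X_p(t)$, the standard particles at time $t$ are distributed as the ranked jumps on $[0,1]$ of $\mathbf L$ conditioned on $\mathbf L(1)=t-X_p(t)$.

\begin{proof}[Proof of Corollary \ref{cor:forest}]
By Theorem \ref{thm:zero} and symmetry, the law of $t-X_0(t)$ tends to $\mu_0$ in total variation. Given $\mathbf L(2)=0$, the variable $\mathbf L(1)$ has law $\mu_0$. Given also $\mathbf L(1)=x$, the first half of the path is a bridge from $0$ to $x$. Applying the same Markov kernel to two laws cannot increase their distance, and the corollary follows.
\end{proof}

When $p=0$, each jump of $X_0$ creates a frozen particle which never changes again. The explicit invariant law gives the number and the sizes of these particles.

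\begin{corollary}
Let $p=0$ and let $A\subset(0,\infty)$ be a Borel set. The number $N_A(t)$ of particles with mass in $A$ that freeze during $[0,t]$ satisfies
\[\frac{N_A(t)}t\xrightarrow[t\to\infty]{a.s.}\int_A\frac{p_2(-y)}{p_2(0)}\frac{dy}{2\sqrt{2\pi y}}.\]
For $A=(0,\infty)$, the limit equals $\Gamma(1/3)/(12^{1/3}\Gamma(2/3))\approx0.864$.
\end{corollary}

\begin{proof}
Started from $\mu_0$, the process $X_0(t)-t$ is stationary and ergodic, by Proposition \ref{prop:ergodic}. Its mean number of jumps in $A$ per unit time is $\int\mu_0(dz)\int_A\frac y2\pi_z(dy)$. This is the stated integral, because $\int p_1(z)p_1(-z-y)dz=p_2(-y)$. Birkhoff's theorem gives the convergence for the stationary process. The event of convergence is shift invariant, so convergence in total variation extends it to any initial law.

For $A=(0,\infty)$, scaling turns the integral into $2^{-2/3}J_1(0)$. By Lemma \ref{lem:identities} and \eqref{airy},
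\[J_1(0)=-\frac{2p_1'(0)}{p_1(0)}=-\frac{\mathrm{Ai}(0)}{\mathrm{Ai}'(0)}=\frac{\Gamma(1/3)}{3^{1/3}\Gamma(2/3)}.\qedhere\]
\end{proof}

The last application shows that, for small $p$, the coalescent passes from the behaviour of Theorem \ref{thm:zero} to that of Theorem \ref{thm:positive} at times of order $1/p$.

\begin{corollary}
Let $t\to\infty$ and $p=p(t)\in[0,1]$. If $pt\to\theta<\infty$, then $X_p(t)-(1+p)t$ converges in law to $\mu_\theta$. If $pt\to\infty$, then $\sqrt t\,(X_p(t)-(1+p)t)/\sigma_p$ converges in law to $\mathcal N(0,1)$.
\end{corollary}

\begin{proof}
For fixed $p$ and $t>0$, take $m=\lfloor\frac n2+\frac t2n^{2/3}\rfloor$. As $n\to\infty$, we have $n^{1/3}g_*\to(1+p)t$, so $n^{-2/3}(G_p(n,m)-ng_*)$ converges in law to $X_p(t)-(1+p)t$. Along any given sequence of pairs $(p,t)$, choose $n$ growing so fast that $tn^{-1/3}\to0$ and that the L\'evy distance between the two normalized laws tends to $0$. Then apply Theorem \ref{thm:finite}.
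\end{proof}

\end{document}
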